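\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\restr}{\upharpoonright}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\lce}{left-c.e.\ }
\newcommand{\lcep}{$\mathbf{0}'$-left-c.e.\ }
\newcommand{\rcep}{$\mathbf{0}'$-right-c.e.\ }
\newcommand{\tot}{\mathtt{TOT}}
\newcommand{\inctot}{\mathtt{INCTOT}}

\title{The probability of a computable output,\\ without algorithmic randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the queries of a universal oracle Turing machine are answered by
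tosses of a fair coin. Barmpalias, Cenzer and Porter showed that the
probabilities with which such machines print an infinite computable sequence are
exactly the reals in $(0,1)$ that are differences of two \lcep reals. Their proof
rests on theorems about bases for \ml randomness and about differences of halting
probabilities. We give a short and self-contained proof that uses no notion of
algorithmic randomness. One direction follows from an explicit formula for the
probability of an incomputable output. The other follows from a single machine
made of two waiting loops.
\end{abstract}

\section{Introduction}
Chaitin \cite{Chaitin} showed that a universal machine, fed with fair coin tosses,
halts with a probability that is a \ml random real. Other properties of universal
machines were later found to have even more random probabilities
\cite{BDC,BC,BCPrandom}. Barmpalias, Cenzer and Porter \cite{BCP} discovered that
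the property of having an infinite computable output behaves differently: its
probability can even be $1/2$. They determined all the possible values, and the
purpose of this article is to give an elementary proof of their characterization.

{\bf The machine model.} As in \cite{BCP}, a machine $M$ has an infinite binary
sequence (a \emph{stream}) $X$ as its oracle, and prints bits from left to right,
never erasing them. Its output $M(X)$ is the finite string or the stream that is
printed during the whole run. In the second case we call $M(X)$ \emph{total}. We
write $p(M)$ for the probability that $M(X)$ is total and computable when the bits
of $X$ are independent fair coin tosses.

\begin{thm}[Barmpalias, Cenzer and Porter \cite{BCP}]\label{main}\mbox{}
\begin{enumerate}[(a)]
\item For every oracle machine $M$, universal or not, there are \lcep reals
$\alpha,\beta$ such that $p(M)=\alpha-\beta$.
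\item If $\alpha,\beta$ are \lcep reals and $\alpha-\beta\in(0,1)$, then there is
a universal oracle machine $U$ such that $p(U)=\alpha-\beta$.
\end{enumerate}
\end{thm}

Our proof comes from two observations.
\begin{itemize}
\item Take the probabilities of the possible first $n$ output bits, cap each of
them at $\varepsilon$, and add them up. If we let $n$ grow and then let
$\varepsilon$ shrink, only the probability of a total incomputable output
survives. This gives (a).
\item A machine can read half of its oracle as a real $x\in[0,1]$ and, for any two
\rcep thresholds, arrange that almost surely its output is total and computable
just when $x$ lies between them. So every difference in $(0,1)$ is $p(M)$ for some
$M$, and (b) follows by mixing a suitable such $M$ with any universal machine.
\end{itemize}

\begin{rem}[Prerequisites]
We use Shoenfield's limit lemma, the fact that $\Sigma^0_2$ sets are c.e.\ in the
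halting problem, and basic measure theory. Everything else is proved below,
including the two classical facts that appear as Lemmas \ref{infsup} and
\ref{atoms}.
\end{rem}

\subsection{Overview of this article}
Section \ref{background} fixes the notation. Section \ref{previous} compares our
argument with the original one and credits the ideas that we borrow. Section
\ref{proof} is the complete proof of Theorem \ref{main}, and can be read without
Section \ref{previous}. In Section \ref{application} we apply the same argument to
outputs that end in zeros.

\subsection{Background, notation and terminology}\label{background}
We write $\preceq$ for the prefix relation, $\ast$ for concatenation, $Z\restr n$
for the first $n$ bits of $Z$, and $\mu$ for the uniform measure on streams.
Following \cite{BCP}, let
\[
\tot(M)=\{X : M(X)\text{ is total}\},\qquad
\inctot(M)=\{X\in\tot(M) : M(X)\text{ is incomputable}\}.
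\]
These classes are Borel, and
\begin{equation}\label{split}
p(M)=\mu(\tot(M))-\mu(\inctot(M)).
\end{equation}

Reals $a_0,a_1,\dots$ are \emph{uniformly left-c.e.}\ if $a_k=\sup_s a_{k,s}$ for
a computable array of rationals, which we may take to be nondecreasing in $s$. A
real is \emph{$\mathbf{0}'$-right-c.e.}\ if it is the infimum of a sequence of
rationals computable from the halting problem $\emptyset'$, and
\emph{$\mathbf{0}'$-left-c.e.}\ if its negative is $\mathbf{0}'$-right-c.e. Each
of these two classes contains the rationals and is closed under addition and under
multiplication by positive rationals.

Let $(M_j)$ be an effective list of all oracle machines. A machine $V$ is
\emph{universal} if there is a computable map $j\mapsto\sigma_j$ into a
prefix-free set of strings such that, for all $j$ and $X$, the run of $V$ on
$\sigma_j\ast X$ simulates the run of $M_j$ on $X$.\footnote{In \cite{BCP} the
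simulation is required to proceed stage by stage. Here, as there, a new universal
machine is obtained by running an old one unchanged behind a fixed prefix, so this
requirement is preserved.} Note that $0<p(V)<1$ in this case, since $V$ simulates
both a machine that prints $0^\omega$ and a machine that prints nothing.

\section{Previous work}\label{previous}

\subsection{The original proof}
The only earlier proof of Theorem \ref{main} that we know of is the one in
\cite{BCP}. For part (a), it shows that $\inctot(M)$ agrees almost everywhere with
the $\Pi^0_2$ class of those $X\in\tot(M)$ that are not \ml random relative to
$M(X)$. This depends on the theorem of Hirschfeldt, Nies and Stephan \cite{HNS}
that bases for \ml randomness are $\Delta^0_2$. We replace this step by a direct
calculation of the measure (Lemma \ref{formula}).

For part (b), the proof in \cite{BCP} builds one machine for \lcep reals and
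another for \rcep reals, using the Kraft--Chaitin theorem and true-stage
approximations to $\Sigma^0_2$ sets. The target probability, minus the
contribution of a universal machine, must then be made to fall into one of these
two classes. This is achieved in three cases, by relativizing results of Demuth
\cite{Demuth}, Ku\v{c}era and Slaman \cite{KS}, Rettinger and Zheng \cite{RZ}, and
Barmpalias and Lewis-Pye \cite{BLP} (see also Miller \cite{Miller} on the last of
these). Our machine (Lemma \ref{machine}) realizes differences directly. We
therefore only need the remainder to be a difference, which is automatic, and
neither the cases nor these four results are required.

\subsection{Ideas that we borrow}
From \cite{BCP} we take the decomposition \eqref{split}, the goal of showing that
both of its terms are $\mathbf{0}'$-right-c.e., and the device of printing zeros
for a computable output and copying oracle bits for an incomputable one. We also
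follow \cite{BCP} in placing a universal machine on a small cylinder, an idea that
is attributed there to Calude, Hertling, Khoussainov and Wang \cite{CHKW}.

Lemma \ref{infsup} belongs to the theory of the arithmetical hierarchy of reals of
Zheng and Weihrauch \cite{ZW}. Lemma \ref{atoms} is the majority argument of de
Leeuw, Moore, Shannon and Shapiro \cite{LMSS} and Sacks \cite{Sacks}. The formula
\eqref{totformula} for the probability of a total output is the way in which Levin
and V'yugin \cite{LV} derive a measure from a semimeasure; see \cite{HP} for a
survey. Bienvenu, H\"{o}lzl, Porter and Shafer \cite[Section 6.2]{BHPS} code a
single \rcep real into such a derived measure, and Lemma \ref{machine} may be seen
as a version of their result for two reals. We are not aware of an earlier
appearance of the capped formula \eqref{incformula}.

\section{Proof of Theorem \ref{main}}\label{proof}
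Both directions use the following description of the \rcep reals.

\begin{lem}\label{infsup}
A real $a$ is \rcep if and only if $a=\inf_k a_k$ for some uniformly \lce reals
$a_k$.
\end{lem}
\begin{proof}
Suppose that $a=\inf_k\sup_s a_{k,s}$ for a computable array of rationals. The set
of rationals $q$ such that $\exists k\,\forall s\ (a_{k,s}\le q)$ is $\Sigma^0_2$
and has infimum $a$. Since $\emptyset'$ can enumerate this set, $a$ is
$\mathbf{0}'$-right-c.e.

Conversely, let $a=\inf_i q_i$ for a $\emptyset'$-computable sequence of
rationals. By the limit lemma there is a computable array such that $q_{i,s}=q_i$
for each $i$ and all sufficiently large $s$. The reals
$a_k=\sup_{s\ge k}\min_{i\le k}q_{i,s}$ are uniformly left-c.e. Taking $s$ large
shows that $a_k\ge a$. For each $i$ we have $a_k\le q_i$ once $k$ is large enough.
Hence $\inf_k a_k=a$.
\end{proof}

\subsection{A formula for the probability of an incomputable output}
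Fix a machine $M$, and for each string $\sigma$ let
\[
\lambda(\sigma)=\mu\{X : \sigma\preceq M(X)\}.
\]
These reals are uniformly left-c.e., because each output bit is printed after
finitely many oracle bits have been read. The events $\sigma\preceq M(X)$ are
disjoint for distinct strings $\sigma$ of the same length. In particular
$\sum_{|\sigma|=n}\lambda(\sigma)$ is the probability that $M$ prints at least $n$
bits, so
\begin{equation}\label{totformula}
\mu(\tot(M))=\inf_n\sum_{|\sigma|=n}\lambda(\sigma).
\end{equation}

\begin{lem}\label{atoms}
If $Z$ is an incomputable stream then $\lambda(Z\restr n)$ decreases to $0$.
\end{lem}
\begin{proof}
The sequence is nonincreasing; suppose that its limit $c$ is positive. Choose a
rational $q$ with $q<c<2q$, and $m$ with $\lambda(Z\restr m)<2q$. For $n\ge m$,
the string $Z\restr n$ is the only extension $\sigma$ of $Z\restr m$ of length $n$
with $\lambda(\sigma)>q$, since two such extensions would give
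$\lambda(Z\restr m)>2q$. We can find it by approximating $\lambda$ from below, so
$Z$ is computable.
\end{proof}

\begin{lem}[Capped sums]\label{formula}
Let $S(k,n)=\sum_{|\sigma|=n}\min\{\lambda(\sigma),2^{-k}\}$. Then
\begin{equation}\label{incformula}
\mu(\inctot(M))=\inf_k\,\sup_n\, S(k,n).
\end{equation}
\end{lem}
\begin{proof}
For the inequality $\le$, fix $k$ and let
\[
A_n=\{X\in\tot(M) : \lambda(M(X)\restr n)\le 2^{-k}\}.
\]
Then $\mu(A_n)\le S(k,n)$, since every string $\sigma$ of length $n$ with
$\lambda(\sigma)\le 2^{-k}$ contributes all of $\lambda(\sigma)$ to $S(k,n)$. The
classes $A_n$ increase with $n$, and by Lemma \ref{atoms} their union contains
$\inctot(M)$. Hence $\mu(\inctot(M))\le\sup_n S(k,n)$.

For the inequality $\ge$, let $F$ be a finite set of strings and streams. At most
$|F|$ strings of length $n$ are prefixes of members of $F$, and each of them
contributes at most $2^{-k}$ to $S(k,n)$. For the other strings $\sigma$ of length
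$n$, the events $\sigma\preceq M(X)$ are disjoint and imply that $M(X)\notin F$.
Therefore
\[
S(k,n)\le |F|\cdot 2^{-k}+\mu\{X : M(X)\notin F\}\quad\text{for all }k,n,
\]
and so $\inf_k\sup_n S(k,n)\le\mu\{X : M(X)\notin F\}$. Now let $F$ increase to
the countable set of all strings and all computable streams. The last measure then
decreases to $\mu(\inctot(M))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The sums in \eqref{totformula} are \lce uniformly in $n$, and the reals
$\sup_n S(k,n)$ in \eqref{incformula} are \lce uniformly in $k$. By Lemma
\ref{infsup}, both $\mu(\tot(M))$ and $\mu(\inctot(M))$ are
$\mathbf{0}'$-right-c.e. By \eqref{split} we may take $\alpha=1-\mu(\inctot(M))$
and $\beta=1-\mu(\tot(M))$.
\end{proof}

\subsection{A machine for each pair of \texorpdfstring{\rcep}{0'-right-c.e. }reals}

\begin{lem}\label{machine}
If $a,b$ are \rcep reals with $0\le b\le a\le 1$, then there is a machine $M$ with
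$\mu(\tot(M))=a$ and $\mu(\inctot(M))=b$. In particular $p(M)=a-b$.
\end{lem}
\begin{proof}
By Lemma \ref{infsup}, write $a=\inf_k a_k$ and $b=\inf_k b_k$ with $a_k,b_k$
uniformly left-c.e. The machine reads the bits of $X$ in even positions as the
binary expansion of a real $x\in[0,1]$, and the bits in odd positions as a stream
$Y$. Thus $x$ and $Y$ are independent and uniformly distributed. The condition
$x<a_k$ is semidecidable from the even bits: approximate $x$ from above and $a_k$
from below, and wait until the approximations cross. The same holds for $x<b_k$.
The machine runs the following two loops in parallel, on a common output tape.
\begin{enumerate}[(I)]
\item For $k=0,1,2,\dots$: wait until $x<a_k$ is confirmed, then print $0$.
\item For $k=0,1,2,\dots$: wait until $x<b_k$ is confirmed, then print $Y(k)$.
\end{enumerate}
The loops take turns, one step of waiting or one printed bit at a time, so their
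timing does not depend on $Y$. Apart from the null event $x\in\{a,b\}$, there are
three possibilities.
\begin{itemize}
\item If $x>a$, both loops get stuck, and the output is finite.
\item If $b<x<a$, loop (II) gets stuck and loop (I) does not. The output is total
and ends in $0^\omega$, so it is computable.
\item If $x<b$, loop (II) prints all of $Y$, in positions that depend only on the
even bits. For fixed even bits the output is thus total and determines $Y$, so it
is computable for only countably many $Y$. By Fubini's theorem, the output is
almost surely incomputable in this case.
\end{itemize}
Hence, up to null sets, $\tot(M)$ is the event $x<a$ and $\inctot(M)$ is the event
$x<b$.
\end{proof}

\subsection{A universal machine with a prescribed probability}\label{universal}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\gamma=\alpha-\beta\in(0,1)$, let $V$ be any universal machine, and choose
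$e$ with $2^{-e}<\min\{\gamma,1-\gamma\}$. Since $0\le p(V)\le 1$, the real
\[
\delta=\frac{\gamma-2^{-e}\cdot p(V)}{1-2^{-e}}
\]
lies in $(0,1)$. By part (a) and the closure properties in Section
\ref{background}, we have $\delta=a-b$ for some \rcep reals $a,b$. After adding
the same rational to $a$ and $b$ we may assume that $0<b<1-\delta$, and then
$0<b<a<1$. So Lemma \ref{machine} gives a machine $M$ with $p(M)=\delta$. For
strings $\rho$ of length $e$ define
\[
U(\rho\ast X)=
\begin{cases}
V(X) & \text{if }\rho=0^e,\\
M(X) & \text{otherwise.}
\end{cases}
\]
If the strings $\sigma_j$ witness that $V$ is universal, then the strings
$0^e\ast\sigma_j$ witness that $U$ is universal. Finally,
$p(U)=2^{-e}\cdot p(V)+(1-2^{-e})\cdot\delta=\gamma$.
\end{proof}

\section{An application of the method}\label{application}
The second characterization in \cite{BCP} follows in the same way. Let $z(M)$ be
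the probability that $M(X)$ is total and ends in $0^\omega$.

\begin{thm}[Barmpalias, Cenzer and Porter \cite{BCP}]
Both parts of Theorem \ref{main} hold with $z$ in place of $p$.
\end{thm}
\begin{proof}
Let $c_k$ be the probability that $M$ prints at least $k$ ones. These reals are
uniformly left-c.e., and $z(M)=\mu(\tot(M))-\inf_k c_k$. So part (a) follows from
\eqref{totformula} and Lemma \ref{infsup}. The machine of Lemma \ref{machine}
satisfies $z(M)=a-b$, because for $x<b$ it prints all of $Y$, which almost surely
contains infinitely many ones. The proof in Section \ref{universal} now applies
with $z$ in place of $p$.
\end{proof}

\section{Concluding remarks}
The proof also gives a joint characterization. As $M$ ranges over all oracle
machines, the pairs $\big(\mu(\tot(M)),\mu(\inctot(M))\big)$ are exactly the pairs
$(a,b)$ of \rcep reals with $0\le b\le a\le 1$. Theorem \ref{main} is what remains
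of this statement after subtracting the two coordinates, and universality imposes
no restriction on the difference other than $0<p(U)<1$.

The argument in \cite{BCP} yields some information that ours does not, namely a
$\Pi^0_2$ class that agrees with $\inctot(M)$ on every $2$-random oracle. Theorem
\ref{main} concerns only the measure of $\inctot(M)$, and for this the capped sums
are enough.

\end{document}
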